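\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{\hspace{\parindent}\bf Theorem}[section]
\newtheorem{Lemma}{\hspace{\parindent}\bf Lemma}[section]
\newtheorem{Proposition}{\hspace{\parindent}\bf Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\textbf{The order of the H\"older exponent for nonlocal filtration equations with rough kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bounded solutions, possibly changing sign, of
\[
\partial_tu+\mathcal{L}\varphi(u)=0\quad\text{in }\R^N\times\R_+,
\]
where $\mathcal{L}$ is a nonlocal operator of order $\sigma\in(0,2)$ with a measurable kernel and $\varphi$ behaves like $|u|^{m-1}u$, $m\ge1$. We prove a H\"older estimate with an explicit exponent. For fixed $\sigma$ the exponent of $\varphi(u)$ is independent of $m$, and that of $u$ is of order $1/m$. For fixed $\varphi$ neither the exponent nor the constant deteriorates as $\sigma\to2$, which answers a question of de Pablo, Quir\'os and Rodr\'{\i}guez. In this limit the exponent of $u$ is of order $1/m$, $1/(m\log m)$ or $m^{-N/2}$, according as $N=1$, $N=2$ or $N\ge3$. All these orders are shown to be optimal.
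\end{abstract}

\vskip 1cm

\noindent{\makebox[1in]\hrulefill}\newline
2020 \textit{Mathematics Subject Classification.} 35R11, 35B65, 35K55, 35K65.

\newpage

\section{Introduction and main results}

We consider the Cauchy problem
\begin{equation}\label{eq:P}\tag{P}
\left\{
\begin{array}{ll}
\partial_tu+\mathcal{L}\varphi(u)=0,\qquad&(x,t)\in\R^N\times\R_+,\\[2mm]
u(x,0)=u_0(x),&x\in\R^N,
\end{array}
\right.
\end{equation}
where $u_0\in L^1(\R^N)\cap L^\infty(\R^N)$ need not have a sign. The operator
\[
\mathcal{L}f(x)=\text{P.V.}\int_{\R^N}(f(x)-f(y))J(x,y)\,dy
\]
is understood in the weak sense recalled in Section~\ref{sect-prelim}. Its kernel is only measurable, and satisfies
\begin{equation}\label{eq:HJ}\tag{$\text{\rm H}_J$}
J(x,y)=J(y,x),\qquad
\frac{(2-\sigma)\mathbf{1}_{\{|x-y|\le3\}}}{\Lambda|x-y|^{N+\sigma}}\le J(x,y)\le\frac{(2-\sigma)\Lambda}{|x-y|^{N+\sigma}},
\end{equation}
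with $\Lambda\ge1$ and $0<\sigma_0\le\sigma<2$. Thanks to the factor $2-\sigma$, the fractional Laplacian $(-\Delta)^{\sigma/2}$ satisfies~\eqref{eq:HJ} with $\Lambda=\Lambda(N,\sigma_0)$.

The nonlinearity $\varphi\in C^1(\R)$ is increasing, $\varphi(0)=0$, and for some $m\ge1$ and $\lambda\ge1$,
\begin{equation}\label{eq:Hphi}\tag{$\text{\rm H}_\varphi$}
\frac m\lambda\le\frac{r\varphi'(r)}{\varphi(r)}\le\lambda m,\qquad
\varphi'(s)\le\lambda\varphi'(r),\qquad\text{for }0<|s|\le|r|.
\end{equation}
The porous medium nonlinearity $\varphi(u)=|u|^{m-1}u$ corresponds to $\lambda=1$.

De Pablo, Quir\'os and Rodr\'{\i}guez~\cite[Theorem~1.2]{PQR} proved that bounded weak solutions to~\eqref{eq:P} are H\"older continuous for positive times, under two conditions on the oscillation of $\varphi'$. Those conditions imply~\eqref{eq:Hphi}, with $m=1$ and a suitable $\lambda$, once $\varphi$ is continued linearly outside the range of $u$. (Take $s=\pm r$ in their first condition and a symmetric interval in the second.) Their proof builds on~\cite{AC,CCV}, and gives an exponent which depends on $\sigma$ and $\varphi$ in an unspecified way. They ask whether the dependence on $\sigma$ can be removed, as Felsinger and Kassmann~\cite{FK} did for the linear equation with $\sigma\in[\sigma_0,2)$.

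The theory has since been extended to singular nonlinearities~\cite{PQR2} and to the Stefan problem~\cite{ACM}. For powers, Kim, Lee and Prasad~\cite{KLP} obtained H\"older estimates for local solutions with time dependent kernels, and Li~\cite{Li} treated tails which are merely integrable in time. See~\cite{BFR} for nonnegative solutions in domains. To our knowledge, none of these works controls the exponent as $m\to\infty$ or as $\sigma\to2$.

We determine its order in both limits. Put, for $s\ge1$,
\[
\eta(s)=\begin{cases}
1,&N=1,\\
(1+\log s)^{-1},&N=2,\\
s^{-(N-2)/2},&N\ge3,
\end{cases}
\qquad\text{and}\qquad
\mu=\min\Big\{m,\Big(1-\frac\sigma2\Big)^{-2/N}\Big\}.
\]

\begin{Theorem}\label{th:main}
Assume~\eqref{eq:HJ} and~\eqref{eq:Hphi}. There are constants $c=c(N,\sigma_0,\Lambda,\lambda)>0$ and $C=C(N,\sigma_0,\Lambda,\lambda,m)$ for which the following holds with
\[
\alpha=c\,\eta(\mu).
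\]
If $u$ is a weak solution to~\eqref{eq:P} and $|u|\le M$, then for all $x,y\in\R^N$ and $t,s\ge t_0>0$,
\begin{equation}\label{eq:main}
\begin{array}{l}
|\varphi(u(x,t))-\varphi(u(y,s))|\le C\varphi(M)\,d^{\,\alpha},\\[2mm]
|u(x,t)-u(y,s)|\le CM\,d^{\,\alpha/(\lambda m)},
\end{array}
\end{equation}
where
\[
d=\frac{|x-y|+(\varphi'(M)|t-s|)^{1/\sigma}}{\min\{1,(\varphi'(M)t_0)^{1/\sigma}\}}.
\]
\end{Theorem}

Since $\eta$ is nonincreasing, the theorem contains two uniform estimates. First, $\alpha\ge c\,\eta((1-\sigma/2)^{-2/N})$ for every $m$. Thus, for a given operator, $\varphi(u)$ has a H\"older exponent which does not depend on $m$, and $u$ has one of order $1/m$. Second, $\alpha\ge c\,\eta(m)$ for every $\sigma\in[\sigma_0,2)$, and $C$ does not depend on $\sigma$. This answers the question in~\cite{PQR} for the whole class of nonlinearities for which H\"older continuity is proved there.

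Neither of the two orders can be improved, even for nonnegative solutions. Let $\varphi(u)=|u|^{m-1}u$, and for $0<\gamma\le1$ denote by $S(\mathcal{L},\gamma)$ the supremum of the seminorms $[u(\cdot,1)]_{C^\gamma(\R^N)}$ over all solutions to~\eqref{eq:P} with $0\le u_0\le1$.

\begin{Theorem}\label{th:optimal}
Let $m>1$.
\begin{itemize}
\item[\rm(a)] For every kernel satisfying~\eqref{eq:HJ}, $S(\mathcal{L},\gamma)<\infty$ implies $\gamma\le\sigma/(m-1)$.
\item[\rm(b)] If $\liminf_{\sigma\to2}S((-\Delta)^{\sigma/2},\gamma)<\infty$, then $\gamma\le C(N)\,\eta(m)/m$.
\end{itemize}
\end{Theorem}

\noindent\emph{Remarks. } (i) If $N\ge3$, the best exponent for $u$ is therefore of order $1/m$ for each $\sigma<2$, but only of order $m^{-N/2}$ for estimates which are stable as $\sigma\to2$. The independence of $m$ of the exponent of $\varphi(u)$ is a purely nonlocal effect.

\noindent(ii) Part (a) shows that the restriction $\sigma\ge\sigma_0$ is necessary.

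\noindent(iii) If $N=1$ the upper and lower bounds match for all $m$ and $\sigma$. If $N\ge2$ they match in each of the two limits, but we have not determined the optimal order when $m\to\infty$ and $\sigma\to2$ simultaneously.

\medskip

Theorem~\ref{th:main} is proved in Section~\ref{sect-reg}. Suppose that the maximum of $w=\varphi(u)$ does not decrease by a fraction $\delta$ on passing to a smaller cylinder. We show that the set where $w$ is less than half its maximum then has capacity $O(\delta)$ at most of the preceding times. This is exploited in two ways. If $\delta\ll\eta(m)$, the set disappears, and the equation is no longer degenerate. If $\delta$ is small only in terms of $2-\sigma$, the jumps coming from the complement of the set raise the minimum of $w$. Once the minimum is negligible compared with the maximum, they push $w$ above zero. This last step is very expensive in terms of $m$, but it is taken only once, so it affects the constant and not the exponent.

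Several ingredients are borrowed. The distinction between degenerate and nondegenerate cylinders goes back to DiBenedetto and Friedman~\cite{DF}, and is used for nonlocal equations in~\cite{PQR,KLP}. The term of the energy inequality which accounts for the jumps was exploited in~\cite{CCV,Cozzi,KLP}. Applying a weak Harnack inequality to truncations, in order to quantify the oscillation reduction, is an idea used for the Stefan problem in~\cite{BKU}; see also~\cite{GLU} for the role of the dimension there. Theorem~\ref{th:optimal} is proved in Section~\ref{sect-opt}. Its part (b) rests on the focusing solutions of Aronson and Graveleau~\cite{AG}, whose dependence on $m$ was studied in~\cite{AGV,ABH}.

\section{Preliminaries}\label{sect-prelim}

A constant is called \emph{universal} if it depends only on $N,\sigma_0,\Lambda,\lambda$. Unless otherwise stated $c$ and $C$ are universal, and $a\asymp b$ means $ca\le b\le Ca$. Suprema and infima are essential ones. We put
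\[
\E(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))J(x,y)\,dxdy,
\]
$\E(f)=\E(f,f)$, and $\|f\|_\sigma^2=\E(f)+\|f\|_2^2$.

Weak solutions are those of~\cite{PQR}, where their existence and uniqueness is proved. Writing $w=\varphi(u)$ and $\beta=\varphi^{-1}$, a bounded weak solution satisfies $u\in C([0,\infty);L^1(\R^N))$, $w\in L^2_{\rm loc}((0,\infty);H^{\sigma/2}(\R^N))$, and
\begin{equation}\label{eq:w}
\partial_t\beta(w)+\mathcal{L}w=0,
\end{equation}
with $\langle\mathcal{L}w,\zeta\rangle=\E(w,\zeta)$. Let $G$ be convex, with $G'$ Lipschitz, and let $\mathcal{G}'=G'\beta'$. If $\psi\in H^{\sigma/2}(\R^N)$ is nonnegative, bounded and compactly supported, the usual chain rule~\cite[Lemma~1.5]{AL} gives
\begin{equation}\label{eq:chain}
\frac d{dt}\int\mathcal{G}(w)\psi=-\E(w,G'(w)\psi)
=-\E(G(w),\psi)-\iint\psi(x)\Delta_G\,J\,dxdy,
\end{equation}
where $\Delta_G=G(w(y))-G(w(x))-G'(w(x))(w(y)-w(x))\ge0$. The second equality is an algebraic identity. Dropping the last term and letting $G(s)\to\max\{s,k\}$ we get Kato's inequality,
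\begin{equation}\label{eq:kato}
\partial_t\beta(\max\{w,k\})+\mathcal{L}\max\{w,k\}\le0.
\end{equation}

We next describe the scaling. For $k>0$ let $D(k)=\max\{\varphi'(s):|\varphi(s)|\le k\}$. Integrating the two conditions in~\eqref{eq:Hphi} we obtain $|\varphi(-r)|\asymp\varphi(r)$ for $r>0$, and
\[
k^{\lambda/m}\le\frac{\beta(ks)}{\beta(s)}\le k^{1/(\lambda m)}\qquad\text{for }0<k\le1,\ s\ne0.
\]
Hence
\begin{equation}\label{eq:D}
\frac1{\beta'(s)}\asymp D(|s|)\asymp\frac{ms}{\beta(s)},\qquad D(2k)\asymp D(k).
\end{equation}
Given $k>0$ and $0<r\le1$, the function
\begin{equation}\label{eq:scaling}
\widetilde w(x,t)=\frac1k\,w\Big(x_0+rx,\,t_0+\frac{r^\sigma t}{D(k)}\Big)
\end{equation}
solves~\eqref{eq:w} with nonlinearity $D(k)\beta(ks)/k$ and kernel $r^{N+\sigma}J(x_0+rx,x_0+ry)$. Hypotheses~\eqref{eq:HJ} and~\eqref{eq:Hphi} are preserved, and the lower bound for the kernel now holds for $|x-y|\le3/r$. The new nonlinearity is \emph{normalized}, meaning that $D(1)=1$. For a normalized nonlinearity,
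\begin{equation}\label{eq:norm}
\begin{array}{ll}
\beta'(s)\ge1,\quad|\beta(s)|\le Cm\qquad&\text{for }0<|s|\le1,\\[1mm]
\beta'(s)\le C&\text{for }1/2\le|s|\le1,\\[1mm]
D(k)\ge c\,k^{1-1/(\lambda m)}&\text{for }0<k\le1.
\end{array}
\end{equation}
The function $-w$ solves an equation of the same kind, with the same $D$.

From the linear theory we need the results of Felsinger and Kassmann~\cite[Theorems~1.1 and~1.2]{FK}, in the following rescaled form.

\begin{Proposition}\label{pr:linear}
Let $R\ge1$ and $\tau>0$. Let $\mathcal{K}$ have kernel $a(x,y,t)J(x,y)$, where $a$ is measurable, symmetric in $(x,y)$, and $0<a_0\le a\le1$, and where $J$ satisfies~\eqref{eq:HJ} with the lower bound valid for $|x-y|\le8R$. Let $h$ be bounded in $\R^N\times(-16\tau,0)$.
\begin{itemize}
\item[\rm(a)] If $h\ge0$, and $\partial_th+\mathcal{K}h\ge-\delta$ weakly in $B_{4R}\times(-16\tau,0)$, $\delta\ge0$, then
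\[
\int_{-16\tau}^{-14\tau}\int_{B_R}h\le C\Big(\inf_{B_R\times(-2\tau,0)}h+\delta\Big).
\]
\item[\rm(b)] If $\partial_th+\mathcal{K}h=f$ weakly in $B_{4R}\times(-16\tau,0)$, then for $0<r\le1$,
\[
\osc_{B_r\times(-\tau r^\sigma,0)}h\le Cr^{\alpha_0}(\|h\|_\infty+\|f\|_\infty).
\]
\end{itemize}
Here $\alpha_0>0$ depends only on $N,\sigma_0,\Lambda,a_0$, and $C$ depends also on $R$ and $\tau$.
\end{Proposition}

In~\cite{FK} the value $a_0=1/2$ is fixed as a normalization, and (b) is stated for $f=0$. The iteration which leads from (a) to (b) is the same for bounded $f$, which contributes $O(r^\sigma)$ at scale $r$.

The function $\eta$ enters through the relation between capacity and measure. By Plancherel's theorem and~\eqref{eq:HJ}, $\|v\|_\sigma^2\ge c\int(1+|\xi|^2)^{\sigma/2}|\widehat v|^2$. The inequalities of Hausdorff--Young and H\"older then give
\begin{equation}\label{eq:HY}
\|v\|_q^2\le C\Big(\int_{\R^N}(1+|\xi|^2)^{-\frac{\sigma q}{2(q-2)}}\,d\xi\Big)^{1-\frac2q}\|v\|_\sigma^2,\qquad2<q\le\infty.
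\end{equation}
We fix $\theta=\sigma_0/(2N)\in(0,1)$. The choice $q=2/(1-\theta)$ yields
\begin{equation}\label{eq:sob}
|\{v\ge1\}|^{1-\theta}\le C\|v\|_\sigma^2.
\end{equation}
Let us say that a pair $(n,\kappa)$, with $n\ge1$ and $0<\kappa\le1$, is \emph{admissible} if, for all $0<\varepsilon\le1$,
\[
\|v\|_\sigma^2\le\varepsilon\kappa\quad\Longrightarrow\quad n\,|\{v\ge1\}|\le\varepsilon^{1+\theta}\kappa.
\]
This property is preserved if $\kappa$ is decreased.

\begin{Lemma}\label{lem:cap}
There is a universal $c_0>0$ such that $(m,c_0m^{-1/\theta})$ and $(\mu,c_0\eta(\mu))$ are admissible.
\end{Lemma}

\noindent\emph{Proof. } By~\eqref{eq:sob}, $(n,cn^{-1/\theta})$ is admissible for every $n\ge1$. This proves the first claim, and also the second if $\mu$ is below any universal bound. Assume then that $\mu$ is large. The definition of $\mu$ gives
\begin{equation}\label{eq:mu}
2-\sigma\le2\mu^{-N/2},\qquad\text{hence}\quad\mu^{2-\sigma}\le C.
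\end{equation}
Let $\kappa=c_0\eta(\mu)$, $\|v\|_\sigma^2\le\varepsilon\kappa$ and $A=\{v\ge1\}$.

If $N=1$, then $\sigma\ge3/2$, and~\eqref{eq:HY} with $q=\infty$ shows that $|A|=0$ if $c_0$ is small.

If $N=2$, take $q=4/\eta(\mu)$. By~\eqref{eq:mu}, $(2-\sigma)q\le2$, so the integral in~\eqref{eq:HY} is at most $\pi q$. Thus, if $c_0$ is small, $|A|\le(Cq\varepsilon\kappa)^{q/2}\le e^{-q}\varepsilon^2\le\mu^{-4}\varepsilon^2$. Finally, $\mu^{-3}\le\kappa$ for large $\mu$.

If $N\ge3$, the constant in the fractional Sobolev inequality is bounded for $\sigma\in[\sigma_0,2)$, so $|A|\le C(\varepsilon\kappa)^{1+\sigma/(N-\sigma)}$. It remains to observe that $\sigma/(N-\sigma)\ge\theta$ and, by~\eqref{eq:mu},
\[
\mu\,\eta(\mu)^{\frac\sigma{N-\sigma}}=\mu^{\frac{N(2-\sigma)}{2(N-\sigma)}}\le C.
\]
\qed

For a rough kernel, $\mathcal{L}\zeta$ need not be bounded when $\zeta$ is smooth. We shall use the following substitute for a cut-off function.

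\begin{Lemma}\label{lem:psi}
Assume that the lower bound in~\eqref{eq:HJ} holds for $|x-y|\le64$. There is $\psi\in H^{\sigma/2}(\R^N)$ such that $0\le\psi\le1$, $\psi=0$ outside $B_{32}$, $\psi\ge c$ in $B_8$, and
\begin{equation}\label{eq:psi}
\E(g,\psi)\le\int_{B_{32}}g\qquad\text{for every bounded $g\ge0$ with }\E(g)<\infty.
\end{equation}
\end{Lemma}

\noindent\emph{Proof. } Let $\psi_R$ minimize $\|\phi\|_\sigma^2-2\int\phi$ among the functions vanishing outside $B_R$, so that $\psi_R+\mathcal{L}\psi_R=1$ in $B_R$. Put $\psi=\psi_{32}$. By the maximum principle $0\le\psi_8\le\psi\le1$. The minimum value for $R=8$ is $-\int\psi_8$, and comparison with a small smooth bump gives $\int\psi_8\ge c$. As $\mathcal{L}\psi\ge0$ in $B_{32}$, Proposition~\ref{pr:linear}(a) shows that $\psi\ge c$ in $B_8$.

For $n>0$ let $h=(g-n\psi)_+$. Using $g-h=\min\{g,n\psi\}$ as a test function we get $\E(\psi,g-h)\le\int_{B_{32}}g$. On the other hand,
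\[
n\E(\psi,h)=\E(g,h)-\E(g-n\psi,h)\le\E(g,h)-\E(h)\le\tfrac14\E(g).
\]
Adding the two estimates and letting $n\to\infty$ we obtain~\eqref{eq:psi}. \qed

\section{Regularity. Proof of Theorem~\ref{th:main}}\label{sect-reg}

In the four lemmas of this section $w$ is a bounded solution to~\eqref{eq:w} for $-16\tau\le t\le0$, the nonlinearity is normalized, and the lower bound in~\eqref{eq:HJ} holds for $|x-y|\le300$. The universal number $\tau\le1/16$ is fixed in Lemma~\ref{lem:DG}.

\medskip

\noindent\emph{Notation. } $\Gamma=B_1\times(-\tau,0)$ and $I=(-16\tau,-15\tau)$. We write $w\le_\delta k$ in a ball $B$ if
\[
w(x,t)\le k\quad\text{and}\quad\int_{\R^N}(w(y,t)-k)_+J(x,y)\,dy\le\delta\qquad\text{a.e. in }B\times(-16\tau,0).
\]
We write $w\ge_\delta-k$ if $-w\le_\delta k$.

\medskip

We begin with an energy inequality. For $\ell\in[-1,1]$ put
\[
\mathcal{B}_\ell(s)=\int_{\min\{s,\ell\}}^\ell(\ell-r)\beta'(r)\,dr,\qquad
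F_\ell(x,t)=\int_{\R^N}(w(y,t)-\ell)_+J(x,y)\,dy.
\]
By~\eqref{eq:norm},
\begin{equation}\label{eq:B}
\tfrac12(\ell-s)_+^2\le\mathcal{B}_\ell(s)\le Cm\,\mathbf{1}_{\{s<\ell\}}\qquad\text{for }s\ge-1.
\end{equation}

\begin{Lemma}\label{lem:energy}
Let $w\ge_\delta-1$ in $B_5$. Let $v=(\ell-w)_+$, and let $\zeta$ be Lipschitz, with $0\le\zeta\le1$ and $\zeta=0$ outside $B_R$, $R\le5$. Then
\begin{equation}\label{eq:energy}
\frac d{dt}\int\mathcal{B}_\ell(w)\zeta^2+\E(v\zeta)+\int F_\ell\,v\zeta^2
\le\Big(C(1+\ell)(1+\|\nabla\zeta\|_\infty^2)+\delta\Big)\int_{B_R}v.
\end{equation}
\end{Lemma}

\noindent\emph{Proof. } By~\eqref{eq:chain}, the first term equals $\E((w-\ell)_+,v\zeta^2)-\E(v,v\zeta^2)$. Now, $\E((w-\ell)_+,v\zeta^2)=-\int F_\ell v\zeta^2$, while
\[
\E(v\zeta)-\E(v,v\zeta^2)=\frac12\iint v(x)v(y)(\zeta(x)-\zeta(y))^2J\,dxdy.
\]
By symmetry, this is at most $\int_{B_R}v(x)\int v(y)(\zeta(x)-\zeta(y))^2J\,dydx$. We conclude using $v\le(1+\ell)+(-1-w)_+$ and $\int(\zeta(x)-\zeta(y))^2J\,dy\le C(1+\|\nabla\zeta\|_\infty^2)$. \qed

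The next result is a De Giorgi type lemma. A cut-off in time would bring the factor $m$ of~\eqref{eq:B} into every step of the iteration. We avoid this by starting each step at a time when the level set has small capacity.

\begin{Lemma}\label{lem:DG}
There are universal constants $\tau$ and $\varepsilon_0$ with the following property. Let $(m,\kappa)$ be admissible, let $w\ge_1-1$ in $B_5$, and put $A_0(t)=\{x\in B_4:w(x,t)<1/2\}$. If
\begin{equation}\label{eq:small}
m|A_0(t_0)|+\int_I|A_0(t)|\,dt\le\varepsilon_0\kappa
\end{equation}
for some $t_0$ in the first half of $I$, then $w\ge1/8$ in $\Gamma$.
\end{Lemma}

\noindent\emph{Proof. } Given $\ell\in\{1/8,1/4\}$ and $R\in\{1,2\}$, let $\ell_j=\ell(1+2^{-j})$ and $R_j=R(1+2^{-j})$. Take cut-off functions $\zeta_j$ equal to $1$ in $B_{R_{j+1}}$ and to $0$ outside $B_{R_j}$, with $|\nabla\zeta_j|\le C2^j$. Put
\[
v_j=(\ell_j-w)_+\zeta_j,\qquad A_j(t)=\{x\in B_{R_j}:w(x,t)<\ell_j\}.
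\]
For times $t_0\le t_1\le\dots<t^*$, to be chosen, let
\[
Y_j=\sup_{t_j<t<t^*}\|v_j(t)\|_2^2+\int_{t_j}^{t^*}\|v_j(t)\|_\sigma^2\,dt.
\]
From~\eqref{eq:B} and~\eqref{eq:energy},
\begin{equation}\label{eq:Yj}
Y_j\le Cm|A_j(t_j)|+C4^j\int_{t_j}^{t^*}|A_j(t)|\,dt.
\end{equation}
In $A_{j+1}(t)$ we have $2^{j+4}v_j\ge1$. Hence $|A_{j+1}(t)|\le C4^jY_j$ for $t_j<t<t^*$, and $|A_{j+1}(t)|^{1-\theta}\le C4^j\|v_j(t)\|_\sigma^2$ by~\eqref{eq:sob}. Therefore
\begin{equation}\label{eq:rec}
Y_{j+1}\le Cm|A_{j+1}(t_{j+1})|+C64^jY_j^{1+\theta}.
\end{equation}
The constants so far do not depend on $\tau$. We use this scheme twice.

Suppose first that $w(\cdot,-15\tau)\ge1/4$ in $B_2$. Take $\ell=1/8$, $R=1$, $t^*=0$ and $t_j=-15\tau$ for all $j$. The sets $A_j(t_j)$ are null, and $Y_0\le C\tau$. We fix $\tau$ so small that~\eqref{eq:rec} forces $Y_j\to0$. Then $w\ge1/8$ in $\Gamma$.

It remains to show that $w(\cdot,-15\tau)\ge1/4$ in $B_2$. Take $\ell=1/4$, $R=2$, $t^*=-15\tau$, and $t_0$ as in the statement. Put $X_j=Y_j/\kappa$. By~\eqref{eq:small} and~\eqref{eq:Yj}, $X_0\le C\varepsilon_0$. Choose inductively $t_{j+1}\in(t_j,t_j+2^{-j-3}\tau)$ such that
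\[
\|v_j(t_{j+1})\|_\sigma^2\le2^{j+3}Y_j/\tau.
\]
Notice that $t_j\le t^*-\tau/4$. We have $\|2^{j+4}v_j(t_{j+1})\|_\sigma^2\le C8^jX_j\kappa$. As long as $C8^jX_j\le1$, admissibility gives $m|A_{j+1}(t_{j+1})|\le(C8^jX_j)^{1+\theta}\kappa$, and~\eqref{eq:rec} becomes
\[
X_{j+1}\le C64^jX_j^{1+\theta}.
\]
If $\varepsilon_0$ is small, it follows by induction that $X_j\le64^{-j/\theta}X_0$ and $C8^jX_j\le1$ for all $j$. Thus $w\ge1/4$ in $B_2\times(t^*-\tau/4,t^*)$. The bound holds also at $t=t^*$, since $\beta(w)$ is continuous with values in $L^1$. \qed

We now examine what happens when the maximum is not reduced. The estimates must be linear in $\delta$, and this is where Lemma~\ref{lem:psi} is needed.

\begin{Lemma}\label{lem:top}
There are universal constants $c_1$ and $C_1$ such that, if $0<\delta\le c_1\eta(\mu)$, $w\le_\delta1$ in $B_{128}$ and $\sup_\Gamma w>1-\delta$, then
\begin{equation}\label{eq:top1}
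\int_{B_8}\min\{1-w(x,t),1/2\}\,dx\le C_1\delta\qquad\text{for all }t\in I.
\end{equation}
Moreover, there is $E\subset I$, with $|E|\ge3\tau/4$, such that the sets $A(t)=\{x\in B_7:w(x,t)<1/2\}$ satisfy
\begin{equation}\label{eq:top2}
\mu|A(t)|\le C_1\delta\qquad\text{for }t\in E.
\end{equation}
\end{Lemma}

\noindent\emph{Proof. } Let $z=\min\{(1-w)_+,1/2\}$, $\overline w=1-z$ and $h=\beta(1)-\beta(\overline w)$. By~\eqref{eq:norm}, $h\asymp z$, and $\mathcal{L}\overline w=-\mathcal{K}h$, where $\mathcal{K}$ has kernel $aJ$,
\[
a(x,y,t)=\frac{\overline w(x,t)-\overline w(y,t)}{\beta(\overline w(x,t))-\beta(\overline w(y,t))}\in[c,1].
\]
(We put $a=1$ where the denominator vanishes.) We have $\max\{w,1/2\}=\overline w+(w-1)_+$, and in $B_{128}$ the last term vanishes and $\mathcal{L}(w-1)_+\ge-\delta$. Hence~\eqref{eq:kato} gives $\partial_th+\mathcal{K}h\ge-\delta$ there. Since $\inf_\Gamma h\le C\delta$, Proposition~\ref{pr:linear}(a) yields
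\begin{equation}\label{eq:L1}
\int_{-16\tau}^{-14\tau}\int_{B_{32}}z\le C\delta.
\end{equation}

We now use~\eqref{eq:chain} with the function $\psi$ of Lemma~\ref{lem:psi} and
\[
G'(s)=\min\{(2s-1)_+,1\},\qquad G(1)=\mathcal{G}(1)=0.
\]
Then $G(w)=(w-1)_+-(z-z^2)$. Also $-\mathcal{G}(w)\asymp z$ where $w\le1$, and $\Delta_G\ge(z(x)-z(y))^2$, because $G''=2\cdot\mathbf{1}_{[1/2,1]}$. By~\eqref{eq:psi} and the bound on the tail,
\[
\E(G(w),\psi)\ge-\delta\int\psi-\int_{B_{32}}z.
\]
Consequently,
\[
\frac d{dt}\int(-\mathcal{G}(w))\psi\ge c\int_{B_8}\int_{\R^N}(z(x)-z(y))^2J\,dydx-C\delta-\int_{B_{32}}z.
\]
By~\eqref{eq:L1} there is $t_1\in(-15\tau,-14\tau)$ with $\int_{B_{32}}z(\cdot,t_1)\le C\delta$. Integrating from $t\in I$ to $t_1$ we obtain~\eqref{eq:top1}, together with
\[
\int_I\int_{B_8}\int_{\R^N}(z(x)-z(y))^2J\,dydxdt\le C\delta.
\]
Let $\zeta$ be a cut-off function equal to $1$ in $B_7$ and supported in $B_8$. The two estimates give $\int_I\|2z\zeta\|_\sigma^2\,dt\le C\delta$. Hence $\|2z\zeta\|_\sigma^2\le C\delta$ for $t$ in a set $E\subset I$ of measure at least $3\tau/4$. Since $2z\zeta=1$ in $A(t)$, \eqref{eq:top2} follows from the admissibility of $(\mu,c_0\eta(\mu))$, provided $c_1$ is small. \qed

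The oscillation reduction result keeps track of the upper and lower bounds separately.

\begin{Lemma}\label{lem:osc}
There are a universal $c_2>0$ and a number $\nu_0\in(0,1/4]$, depending only on $m$ and universal constants, with the following property. Let $\delta=c_2\eta(\mu)$ and $0<\nu\le1$, and assume that
\[
w\le_\delta1\quad\text{and}\quad w\ge_{\delta\nu}-\nu\qquad\text{in }B_{130}.
\]
Then at least one of the following holds:
\begin{itemize}
\item[\rm(i)] $w\le1-\delta$ in $\Gamma$;
\item[\rm(ii)] $\nu>\nu_0$, and $w\ge-(1-\delta)\nu$ in $\Gamma$;
\item[\rm(iii)] $w\ge\nu_0/8$ in $\Gamma$.
\end{itemize}
\end{Lemma}

\noindent\emph{Proof. } We take $c_2\le\min\{c_1,1/2\}$ and assume that (i) fails, so that Lemma~\ref{lem:top} applies. Observe that~\eqref{eq:top1} gives $|A(t)|\le2C_1\delta$ for all $t\in I$.

If $\mu=m$, the pair $(m,\kappa)$, with $\kappa=c_0\eta(m)$, is admissible. The set $E$ meets the first half of $I$. Thus~\eqref{eq:small} holds if $c_2$ is small, and Lemma~\ref{lem:DG} gives (iii).

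From now on $\mu<m$, so that $2-\sigma=2\mu^{-N/2}\ge2m^{-N/2}$.

\smallskip

\noindent\textsc{The contribution of the jumps. } Put $f(t)=\inf_{x\in B_6}F_{1/4}(x,t)$. Suppose that $|A(t)|\le b\le|B_1|/2$. For $x\in B_6$, the ball of measure $2b$ centred at $x$ lies in $B_7$, and $w\ge1/2$ in at least half of it. Hence $f(t)\ge c(2-\sigma)b^{-\sigma/N}$. If $c_2$ is small, we may take $b=|B_1|/2$ for every $t\in I$ and, by~\eqref{eq:top2}, $b=|B_1|\eta(\mu)/(2\mu)$ for $t\in E$. In the latter case we get
\[
f(t)\ge c\,\mu^{-N/2}\big(\mu/\eta(\mu)\big)^{\sigma/N}\ge c\,\mu^{-N/2}\big(\mu/\eta(\mu)\big)^{2/N}\ge c\,\eta(\mu).
\]
The second inequality follows from~\eqref{eq:mu}, since $\mu/\eta(\mu)\le C\mu^N$, and the third from the definition of $\eta$. Summarizing,
\begin{equation}\label{eq:f}
f\ge cm^{-N/2}\quad\text{in }I,\qquad f\ge c\,\eta(\mu)\quad\text{in }E,
\end{equation}
with $c$ independent of $c_2$.

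\smallskip

\noindent\textsc{Rescaling at the lower level. } For $k\in[\nu,1]$ and $x_0\in B_1$ let
\[
\widetilde w(x,t)=k^{-1}w(x_0+\rho x,t),\qquad\rho=D(k)^{1/\sigma}\le1.
\]
This is the scaling~\eqref{eq:scaling}, so $\widetilde w$ solves a normalized equation in the same time interval. Integrals against the kernel get multiplied by $D(k)/k$. Hence $\widetilde w\ge_\delta-1$ in $B_{128}$ and, if $k\ell\le1/4$, we get from~\eqref{eq:norm} that
\begin{equation}\label{eq:Ftilde}
\widetilde F_\ell(x,t)\ge\frac{D(k)}kf(t)\ge c\,k^{-1/(\lambda m)}f(t)\qquad\text{for }x\in B_5.
\end{equation}

\noindent\textsc{Raising the minimum. } We claim that $w\ge-(1-\delta)\nu$ in $\Gamma$. If not, take $k=\nu$. For a suitable $x_0\in B_1$ we have $\sup_\Gamma(-\widetilde w)>1-\delta$, and Lemma~\ref{lem:top} applies to $-\widetilde w$. Let $K=\max\{1,4C_1/|B_1|\}$, and assume that $c_2$ is so small that $K\delta\le1/2$. By~\eqref{eq:top1}, for every $t\in I$ we have $\widetilde w\le-1+K\delta/2$ in at least half of $B_1$.

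We apply Lemma~\ref{lem:energy} to $\widetilde w$, with $\ell=-1+K\delta$ and a fixed $\zeta$ equal to $1$ in $B_4$. In $B_5$ we have $v\le K\delta$ and, by~\eqref{eq:norm}, $\mathcal{B}_\ell(\widetilde w)\le C(K\delta)^2$. On the other hand, $\int v\zeta^2\ge cK\delta$ for $t\in I$. Integrating~\eqref{eq:energy} over $I$, and using~\eqref{eq:f} and~\eqref{eq:Ftilde}, we obtain
\[
c\,\eta(\mu)K\delta\le C(K\delta)^2.
\]
This is false if $c_2$ is small. The claim follows, and it gives (ii) if $\nu>\nu_0$.

\smallskip

\noindent\textsc{Crossing the level zero. } Let $\nu\le\nu_0$, and take $k=\nu_0$ and any $x_0\in B_1$. We apply Lemma~\ref{lem:energy} to $\widetilde w$ with $\ell=1$ and the same $\zeta$. By~\eqref{eq:B}, \eqref{eq:f} and~\eqref{eq:Ftilde},
\[
\int_I|\{x\in B_4:\widetilde w<1/2\}|\,dt\le2\int_I\int_{B_4}(1-\widetilde w)_+\le Cm^{1+N/2}\,\nu_0^{1/(\lambda m)}.
\]
We fix $\nu_0$ so small, depending on $m$, that this implies~\eqref{eq:small} for $\widetilde w$ and some $t_0$, with $\kappa=c_0m^{-1/\theta}$. Lemmas~\ref{lem:cap} and~\ref{lem:DG} then give $w\ge\nu_0/8$ in $B_\rho(x_0)\times(-\tau,0)$. Since $x_0\in B_1$ is arbitrary, (iii) holds. \qed

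\noindent\emph{Proof of Theorem~\ref{th:main}. }
\textsc{Normalization. } Let $W=\max\{\varphi(M),-\varphi(-M)\}$, so that $W\asymp\varphi(M)$ and $D(W)\asymp\varphi'(M)$. We apply~\eqref{eq:scaling} at any point with $t\ge t_0$, taking $k=W$ and $r=\min\{1,(D(W)t_0)^{1/\sigma}\}$. We may thus assume that $w$ solves a normalized equation for $-1<t\le0$, and that $|w|\le1$. The first estimate in~\eqref{eq:main} will follow if we prove that
\begin{equation}\label{eq:goal}
\osc_{B_r\times(-\tau r^\sigma,0)}w\le C(m)\,r^\alpha\qquad\text{for }0<r\le1.
\end{equation}
Here and below $C(m)$ depends on $m$ and on universal constants. The second estimate is a consequence of the first. Indeed, \eqref{eq:D} gives $\beta'(s)\le CM(|s|/W)^{1/(\lambda m)}/(m|s|)$ for $0<|s|\le W$, and hence
\[
|\beta(s)-\beta(s')|\le CM\big(|s-s'|/W\big)^{1/(\lambda m)}\qquad\text{for }|s|,|s'|\le W.
\]

\noindent\textsc{Iteration. } Let $\delta$ and $\nu_0$ be as in Lemma~\ref{lem:osc}. Let $L\ge260$ be a large universal constant, and $r_j=L^{-j-1}$. Starting from $a_0=b_0=1$ we construct positive numbers $a_j,b_j$ such that, with $W_j=\max\{a_j,b_j\}$,
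\begin{equation}\label{eq:ind}
-a_j\le w\le b_j\qquad\text{in }Q_j=B_{Lr_j}\times\big(-16\tau r_j^\sigma/D(W_j),0\big).
\end{equation}
At each step one of the two numbers is multiplied by $1-\delta$ and the other is left unchanged. By~\eqref{eq:D}, $D(W_j)\le CD(W_{j+1})$. So, if $L$ is large,
\begin{equation}\label{eq:nest}
Q_{j+1}\subset B_{r_j}\times\big(-\tau r_j^\sigma/D(W_j),0\big).
\end{equation}

Suppose that~\eqref{eq:ind} holds up to the index $j$. Changing the sign of $w$ if necessary, assume that $a_j\le b_j$. Let $w_j$ be the function~\eqref{eq:scaling} with $k=b_j$ and $r=r_j$, and put $\nu=a_j/b_j$. For $-16\tau<t<0$ we have $-\nu\le w_j\le1$ in $B_L$. The earlier steps, and the bound $|w|\le1$, give
\[
-\nu(1-\delta)^{-i}\le w_j\le(1-\delta)^{-i}\qquad\text{for }L^i\le|y|<L^{i+1},\ i\ge1.
\]
Since $(1-\delta)^{-i}-1\le i2^i\delta$, for $x\in B_{130}$ the integral of $(w_j-1)_+$ against the kernel is at most
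\[
C\delta\sum_{i\ge1}i2^iL^{-i\sigma_0}\le\delta,
\]
if $L$ is large. In the same way, that of $(-w_j-\nu)_+$ is at most $\delta\nu$. Therefore Lemma~\ref{lem:osc} applies to $w_j$. In case (i) we reduce $b_j$, and in case (ii) we reduce $a_j$. Then~\eqref{eq:ind} holds for $j+1$, thanks to~\eqref{eq:nest}. In case (iii) we stop.

The smaller of the two numbers is reduced only if its ratio to the larger one exceeds $\nu_0$. Hence $\min\{a_j,b_j\}\ge\nu_0W_j/2$ at every step. Since $a_jb_j=(1-\delta)^j$,
\begin{equation}\label{eq:decay}
W_j\le(2/\nu_0)^{1/2}(1-\delta)^{j/2}\le C(m)\,r_j^{\alpha_1},\qquad\alpha_1=\frac\delta{2\log L}.
\end{equation}
As $D(W_j)\le1$, this gives~\eqref{eq:goal}, with exponent $\alpha_1$, for all $r$ if the construction never stops, and for $r\ge r_j$ if it stops at the index $j$.

\smallskip

\noindent\textsc{Nondegenerate points. } Assume that we stop at the index $j$. Then $\nu_0/8\le w_j\le1$ in $\Gamma$, and the integral of $(|w_j|-1)_+$ against the kernel is at most $1$ in $B_1$.

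Suppose that $w_j$ takes values in an interval $[a,b]\subset[\nu_0/8,1]$ in the cylinder $B_\rho\times(-\tau\rho^\sigma,0)$, $\rho\le1$. Let $\overline w$ be the truncation of $w_j$ to $[a,b]$, and $h=\beta(\overline w)$, where $\beta$ is the nonlinearity of $w_j$. Then
\[
\partial_th+\mathcal{K}h=\mathcal{L}(\overline w-w_j)\qquad\text{in }B_{\rho/2}\times(-\tau\rho^\sigma,0),
\]
and the right-hand side is bounded by $C\rho^{-\sigma}$. As in Lemma~\ref{lem:top}, the kernel of $\mathcal{K}$ is that of $\mathcal{L}$ times a factor lying between the minimum and the maximum of $1/\beta'$ in $[a,b]$. These two numbers belong to $[1/C(m),1]$. After rescaling, Proposition~\ref{pr:linear}(b) gives a H\"older estimate whose exponent depends only on their ratio and on universal constants.

We use this first with $\rho=1$ and $[a,b]=[\nu_0/8,1]$. It provides a radius $\rho\ge1/C(m)$ such that $\sup w_j\le2\inf w_j$ in $B_\rho\times(-\tau\rho^\sigma,0)$. We use it again in this cylinder, with $a$ and $b$ the infimum and the supremum of $w_j$ there. By~\eqref{eq:D} the ratio is now universally bounded, so for a universal $\alpha_0>0$,
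\[
\osc_{B_r\times(-\tau r^\sigma,0)}w_j\le C(m)\,r^{\alpha_0},\qquad0<r\le1.
\]
Going back to $w$, and using $D(W_j)\le1$ and~\eqref{eq:decay}, we obtain for $r\le r_j$
\[
\osc_{B_r\times(-\tau r^\sigma,0)}w\le C(m)\,r_j^{\alpha_1}(r/r_j)^{\alpha_0}.
\]
This completes the proof of~\eqref{eq:goal}, with any exponent $\alpha=c\,\eta(\mu)\le\min\{\alpha_0,\alpha_1\}$. \qed

\section{Optimality. Proof of Theorem~\ref{th:optimal}}\label{sect-opt}

\textsc{A fixed operator. } A bump of height $\varepsilon$ and width of order $\varepsilon^{(m-1)/\sigma}$ survives up to time $1$. To see this, let $0<\varepsilon<1$, $r=K\varepsilon^{(m-1)/\sigma}$ and $u_0=\varepsilon\mathbf{1}_{B_r}$. Fix $\zeta\in C_c^\infty(\R^N)$ with $\zeta=1$ in $B_1$ and $\int\zeta=0$, and put $\zeta_r=\zeta(\cdot/r)$. We have $\E(\zeta_r)\le Cr^{N-\sigma}$ and, by the energy estimate in~\cite[Section~3]{PQR}, $\int_0^1\E(u^m)\,dt\le\int u_0^{m+1}$. Hence
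\[
\int u(\cdot,1)\zeta_r=\varepsilon|B_r|-\int_0^1\E(u^m,\zeta_r)\,dt\ge\varepsilon|B_r|\big(1-CK^{-\sigma/2}\big)\ge\frac\varepsilon2|B_r|,
\]
if $K$ is large. Since $\zeta_r$ has mean zero, the left-hand side is at most $CS(\mathcal{L},\gamma)r^{N+\gamma}$. Thus $\varepsilon\le CS(\mathcal{L},\gamma)K^\gamma\varepsilon^{\gamma(m-1)/\sigma}$, and letting $\varepsilon\to0$ we get (a).

\medskip

\noindent\textsc{The limit $\sigma\to2$. } If $N=1$, or if $m$ is bounded in terms of $N$, part (b) follows from (a) and $\gamma\le1$. Let then $N\ge2$ and $m$ be large. In what follows the constants depend only on $N$.

Aronson and Graveleau~\cite{AG} constructed a weak solution to $\partial_tU=\Delta U^m$, for $t<0$, of the form
\[
U(x,t)=(-t)^{b\gamma_*}F\big(|x|(-t)^{-b}\big),\qquad b=\frac1{2-(m-1)\gamma_*},\qquad0<\gamma_*<\frac2{m-1}.
\]
The profile $F$ is continuous, vanishes in $[0,1]$ and is positive in $(1,\infty)$, and $\xi^{-\gamma_*}F(\xi)$ has a finite positive limit at infinity. Angenent and Aronson~\cite{AA} proved that these solutions describe the closing of a hole in the support of radial solutions. In particular, there is a bounded solution $v\ge0$ of the same equation, with compactly supported initial datum, such that at the focusing time $T$ we have $v(0,T)=0$ and $|x|^{-\gamma_*}v(x,T)$ has a positive limit as $x\to0$. After rescaling, $T=1$ and $v\le1$.

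As $\sigma\to2$, the solutions to~\eqref{eq:P} with $\mathcal{L}=(-\Delta)^{\sigma/2}$ and datum $v(\cdot,0)$ converge to $v$ in $L^1_{\rm loc}(\R^N)$ at every time; see~\cite{PQRV,dTEJ}. Under the hypothesis of (b) we deduce that $v(\cdot,1)\in C^\gamma(\R^N)$, and so $\gamma\le\gamma_*$. It only remains to check that
\begin{equation}\label{eq:gstar}
\gamma_*\le C\eta(m)/m.
\end{equation}

Let $\Phi=\xi^{N-1}(F^m)'$ and $V=mF^{m-1}$. The equation for the profile reads
\begin{equation}\label{eq:ode}
\Phi'=b\xi^{N-1}(\xi F'-\gamma_*F)=\frac{b\xi}V\,\Phi-b\gamma_*\xi^{N-1}F\quad\text{for }\xi>1,
\end{equation}
with $\Phi(1)=0$, because $U$ is a weak solution across the interface. Integrating the first form,
\begin{equation}\label{eq:Phi}
\Phi(\xi)=b\xi^NF(\xi)-b(N+\gamma_*)\int_1^\xi s^{N-1}F(s)\,ds.
\end{equation}
In particular $\Phi$ grows at most like a power. Since $V$ grows like $\xi^{(m-1)\gamma_*}$ and $(m-1)\gamma_*<2$, we may integrate the second form in~\eqref{eq:ode} from infinity:
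\begin{equation}\label{eq:Phi2}
\Phi(\xi)=b\gamma_*\int_\xi^\infty s^{N-1}F(s)\exp\Big(-\int_\xi^s\frac{br}{V(r)}\,dr\Big)\,ds.
\end{equation}
Hence $\Phi>0$, and $F$ and $V$ are increasing. Going back to~\eqref{eq:Phi} we get
\[
\Phi(\xi)\ge bF(\xi)\Big(1-\frac{\gamma_*}N(\xi^N-1)\Big)\ge\frac b2F(\xi)\qquad\text{for }1<\xi\le\xi_1:=\Big(\frac{m-1}2\Big)^{1/N}.
\]
Therefore $V'=(m-1)\xi^{1-N}\Phi/F\ge\frac12(m-1)b\,\xi^{1-N}$ in $(1,\xi_1)$. For $\xi\ge2$ this gives
\[
V(\xi)\ge cbm\quad\text{if }N\ge3,\qquad V(\xi)\ge cbm\log\min\{\xi,\xi_1\}\quad\text{if }N=2.
\]
Put $X=(m/\eta(m))^{1/N}$, that is, $X=m^{1/2}$ if $N\ge3$, and $X=(m(1+\log m))^{1/2}$ if $N=2$. In both cases $\int_2^Xbr/V(r)\,dr\le C$; for $N=2$, split the integral at $\xi_1$. Using~\eqref{eq:Phi} and~\eqref{eq:Phi2} at $\xi=2$ we conclude that
\[
b2^NF(2)\ge\Phi(2)\ge cb\gamma_*F(2)\int_2^Xs^{N-1}\,ds\ge cb\gamma_*F(2)X^N.
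\]
This is~\eqref{eq:gstar}. \qed

\end{document}
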